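\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}

\title{Domain Identification from ECH Capacities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask whether the embedded contact homology (ECH) capacities of a four-dimensional toric domain determine the domain. They do not always: there are arbitrarily large families of smooth, strictly convex, pairwise non-symplectomorphic toric domains with the same capacities. Such families are exceptional. A $C^\infty$-generic strictly convex toric domain is determined by its ECH capacities, up to exchanging the two coordinates, among all smooth convex toric domains. The same holds for concave toric domains, where smoothness of the competitor cannot be dropped. For every convex toric domain, the capacities determine the weight sequence up to finitely many terms.

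(MSC: 53D35, 53D42, 11B57)
\end{abstract}

\section{Introduction}

Symplectic capacities are the basic numerical measurements of a region in phase space. They obstruct symplectic embeddings, and they record the actions of periodic orbits on the boundary. In dimension four, embedded contact homology supplies an infinite sequence of them, the ECH capacities $c_0\le c_1\le c_2\le\cdots$ \citep{H11}. This sequence determines the volume \citep{CGHR}, and it decides exactly when the interior of a concave toric domain embeds in that of a convex one \citep{CG}.

How much of a domain do such measurements retain? This is the \emph{recognition problem} of \citet{CHLS}, the symplectic counterpart of hearing the shape of a drum. Much of what is known is negative. The ellipsoid $E(1,2)$ and the polydisk $P(1,1)$ have the same ECH capacities \citep{FM}. The Gutt--Hutchings capacities, even together with the volume, fail to determine toric domains with smooth boundary \citep{KL}. On the positive side, the asymptotics of the ECH capacities recover particular numbers, such as the volume and the Ruelle invariant of a strictly convex toric domain \citep{H22}.

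This paper treats the recognition problem for the ECH capacities of smooth convex and concave toric domains. Such a domain is described by a curve in the plane. The curve has one \emph{weight} for each interval between neighboring Farey fractions, and an observer who knows which weight belongs to which interval can redraw the curve. The capacities, however, depend only on the unordered list of weights. The question is whether the missing labels can be restored.

Our first result says that sometimes they cannot. If several pieces of the curve are images of one another under integer matrices, a bump can be moved from one piece to another without changing the list. This produces smooth, strictly convex domains that have equal capacities and are not symplectomorphic.

Our main result says that this behavior is exceptional. A generic strictly convex toric domain shares its capacities with no other smooth convex toric domain, apart from its mirror image. The competitor need not be generic, strictly convex, or close to the given domain. The reason is that the weights of a smooth curve satisfy one linear relation at each rational direction. For a generic curve, we show that a smooth competitor can satisfy its own relations only by copying the labels.

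We then turn to concave toric domains. Generic identification again holds among smooth competitors. If competitors may have corners, it fails for every strictly concave domain.

\section{The model}

Let $\Omega\subset\R^2_{\ge0}$ be a compact convex set with nonempty interior that contains $[0,y_1]\times[0,y_2]$ whenever it contains $(y_1,y_2)$. We call $\Omega$ a \emph{convex region}. Its \emph{toric domain} is
\[
X_\Omega=\{(z_1,z_2)\in\mathbb{C}^2:(\pi|z_1|^2,\pi|z_2|^2)\in\Omega\},
\]
and $c_k(\Omega)$ denotes the $k$-th ECH capacity of $X_\Omega$. The \emph{outer boundary} $\Gamma$ is the closure of the part of $\partial\Omega$ off the axes. It joins a point $(0,B)$ to a point $(A,0)$. We call $\Omega$ \emph{smooth} if $\Gamma$ is a regular $C^\infty$ arc, endpoints included. Objects attached to a second region $\Omega^*$ carry a star.

We say that $\Omega$ is \emph{identified} if every smooth convex region $\Omega^*$ with $c_k(\Omega^*)=c_k(\Omega)$ for all $k$ equals $\Omega$ or its reflection in the diagonal.

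Let $h(a)=\max_{y\in\Gamma}a\cdot y$. We index the direction of $a\in\R^2_{\ge0}$ by $x=a_1/(a_1+a_2)$, so that a reduced fraction $p/q$ stands for the primitive vector $(p,q-p)$. The function $H(x)=h(x,1-x)$ is convex with slopes in $[-B,A]$. Hence $\nu=H''$ is a measure on $(0,1)$ of mass at most $A+B$. On the normal directions of a smooth piece of $\Gamma$ with nonzero curvature, $\nu$ has a smooth positive density.

Conversely, take $0<\alpha<\beta<1$ and a positive $\rho\in C^\infty[\alpha,\beta]$. There is a unique convex region with $\nu=\rho\,dx$ whose outer boundary is parametrized by its normal direction $x\in[\alpha,\beta]$. That boundary has velocity $\rho(x)(1-x,-x)$. Let $\D$ be the set of these regions, which we identify with the triples $(\alpha,\beta,\rho)$. They are the smooth convex regions whose outer boundary has nonzero curvature and finite negative slope everywhere. Rescaling $[\alpha,\beta]$ to $[0,1]$ makes $\D$ an open subset of $\R^2\times C^\infty[0,1]$, and hence a Baire space.

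A \emph{Farey interval} is an interval $I=[p/q,p'/q']\subseteq[0,1]$ with $p'q-pq'=1$. Its \emph{height} is $N(I)=q+q'$. Its \emph{mediant} $m(I)=(p+p')/(q+q')$ splits it into two Farey intervals, its \emph{children}. The Farey intervals form a binary tree with root $[0,1]$, and each rational in $(0,1)$ is the mediant of exactly one of them. Define the tent function
\[
K_I(x)=\max\{0,\min\{qx-p,\;p'-q'x\}\}.
\]
Its integral is $1/(2qq'(q+q'))$, so
\begin{equation}\label{eq:size}
2N(I)^{-3}\le\int K_I\le N(I)^{-2}.
\end{equation}
If $a,a'$ are the primitive vectors of the endpoints of $I$, the \emph{weight} of $I$ is
\begin{equation}\label{eq:weight}
w(I)=h(a)+h(a')-h(a+a')=\int K_I\,d\nu ,
\end{equation}
where the second equality is integration by parts.

Put $b=h(1,1)$. The \emph{weight sequence} $(w_i)$ of $\Omega$ is the multiset of the positive numbers among $b-A$, $b-B$ and the $w(I)$ with $I\ne[0,1]$. These are the sizes of the corners that are successively cut from the triangle $\{y_1+y_2\le b\}$ to obtain $\Omega$.

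\begin{example}\label{ex:parabola}
Let $\Gamma$ be the parabolic arc with velocity $(1-x,-x)$ for $x\in[0,1]$. Then $A=B=\frac12$ and $b=\frac34$. The children of $[0,1]$ have weight $\frac1{12}$ each, and its grandchildren have weights $\frac1{24},\frac1{60},\frac1{60},\frac1{24}$. The weight sequence $\frac14,\frac14,\frac1{12},\frac1{12},\frac1{24},\frac1{24},\dots$ lists these numbers without their positions in the tree.
\end{example}

The following formula is all that we use about the capacities of convex regions. It is Theorem A.1 of \citet{CG}, with the capacities of balls written out.\footnote{It is enough to know the formula for polygons with rational slopes. The polygons obtained after finitely many cuts decrease to $\Omega$, and their capacities decrease to those of $\Omega$ by monotonicity and scaling.}

\begin{proposition}\label{prop:formula}
For every convex region and every $k\ge0$,
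\[
c_k(\Omega)=\inf\Bigl\{db-\sum_i m_iw_i\;:\;\frac{d(d+3)}2-\sum_i\frac{m_i(m_i+1)}2\ge k\Bigr\},
\]
where $d$ and the $m_i$ are nonnegative integers, only finitely many of them nonzero.
\end{proposition}

Two sums will recur:
\[
V=b^2-\sum_iw_i^2=2\operatorname{area}(\Omega),\qquad P=3b-\sum_iw_i .
\]
Since $w([0,1])=A+B-b$, we have $P=2(A+B)-\sum_Iw(I)$, summed over all Farey intervals. To evaluate this sum, follow the Farey intervals containing $x$ down the tree. The pair $(qx-p,\,p'-q'x)$ starts at $(x,1-x)$, and each step subtracts its smaller entry, $K_I(x)$, from its larger entry. This is Euclid's algorithm, so $\sum_IK_I(x)\le1$, with equality for irrational $x$. It follows that $\sum_iw_i<\infty$ for every convex region, and that
\begin{equation}\label{eq:perimeter}
P=\sum_Iw(I)=A+B\quad\text{if $\Gamma$ is smooth with nowhere vanishing curvature.}
\end{equation}

\section{Non-identification}

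We begin by showing that smoothness and strict convexity do not guarantee identification. By \eqref{eq:weight}, weights are invariant under integer changes of basis, so different branches of the Farey tree can carry the same weights.

\begin{theorem}\label{thm:non}
For every $n$ there are $\Omega_1,\dots,\Omega_n\in\D$ with the same ECH capacities such that no two of the compact domains $X_{\Omega_i}$ are symplectomorphic.
\end{theorem}

\begin{proof}
Let $[\alpha,\beta]=[\frac14,\frac37]$, and choose disjoint Farey intervals $I_1,\dots,I_n\subset[\frac13,\frac25]$. Let $g_i\in SL_2(\Z)$ map the cone over $I_i$ onto the cone over $I_1$. Fix a smooth $1$-homogeneous function $h_0$ on the latter cone such that $h_0(x,1-x)$ has positive second derivative. On $I_i$, let $\rho$ be the second derivative of $x\mapsto h_0(g_i(x,1-x))$. Extend $\rho$ to a smooth positive function on $[\alpha,\beta]$. The resulting region, with support function $h$, satisfies $w(J)=w(g_iJ)$ for all Farey intervals $J\subseteq I_i$.

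Let $\psi\neq0$ be a smooth $1$-homogeneous function whose directions of support lie in the interior of $I_1$. For small $\varepsilon>0$, the function $h_i=h+\varepsilon\,\psi\circ g_i$ is the support function of a region $\Omega_i\in\D$ with the same $A$, $B$ and $b$.

A Farey interval not contained in $I_i$ has neither an endpoint nor its mediant in the interior of $I_i$, so its weight is unchanged. The branches below $I_1,\dots,I_n$ contribute $n-1$ copies of the weights of $h$ below $I_1$ and one copy of the weights of $h+\varepsilon\psi$ below $I_1$. The weight sequence is therefore independent of $i$. By Proposition~\ref{prop:formula}, so are the capacities.

The simple closed characteristics on $\partial X_{\Omega_i}\cong S^3$ are two unknots and, for each primitive normal vector $a$ of the outer boundary, a family of $(a_1,a_2)$ torus knots of action $h_i(a)$. A symplectomorphism of the compact domains preserves closed characteristics, their knot types and their actions. Since $\beta<\frac12$, all these vectors have $a_1<a_2$, so those with $a_1\ge2$ are determined by their knot type. Choose a primitive $a$ with $\psi(g_ia)\ne0$. Its direction lies in $(\frac13,\frac25)$, so $a_1\ge2$, and $h_i(a)\ne h(a)=h_j(a)$ for $j\ne i$.
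\end{proof}

\section{Identification on $\D$}

The construction above needs an exact coincidence between different pieces of the outer boundary. We now show that all failures of identification, whatever their cause, are rare. A subset of $\D$ is \emph{generic} if it contains a countable intersection of open dense sets. In particular, a generic set is dense.

\begin{theorem}\label{thm:main}
The set $\{\Omega\in\D:\Omega\text{ is identified}\}$ is generic.
\end{theorem}

We point out two features of this statement.
\begin{itemize}
\item Only $\Omega$ is generic. It is compared with all smooth convex regions at once, including those whose outer boundary has flat points or straight segments.
\item Exact data are not needed. The proof reaches the same conclusion from $c_k(\Omega^*)-c_k(\Omega)=O(k^{-1/2})$. In particular, finitely many capacities may be discarded.
\end{itemize}

The proof has three parts. Lemma~\ref{lem:weights} extracts the unlabeled weights from the capacities. Lemmas~\ref{lem:relation} and~\ref{lem:gap} lead to Proposition~\ref{prop:labels}, which restores the labels on small arcs. Lemma~\ref{lem:jets} allows us to join these arcs together.

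\begin{lemma}\label{lem:weights}
Let $\Omega$ and $\Omega^*$ be convex regions, not necessarily smooth, with $c_k(\Omega^*)-c_k(\Omega)=O(k^{-1/2})$. Then $V=V^*$, $P=P^*$, and the two weight sequences agree after finitely many terms are removed from each.
\end{lemma}

\begin{proof}
Let $\chi(x)=\frac12\{x\}(1-\{x\})$, where $\{x\}$ is the fractional part, and put
\[
E(\tau)=\sum_i\chi(\tau w_i),\qquad \Phi(L)=\frac{L^2+PL}{2V}+E(L/V).
\]
The function $\chi$ is even, bounded and Lipschitz, with $\chi(0)=0$. As $\sum w_i<\infty$, the function $E$ is even and Lipschitz, and $E(\tau)=o(\tau)$ by dominated convergence. Completing the square shows that for $x\ge0$ and integers $m\ge0$,
\begin{equation}\label{eq:square}
mx-\frac{m(m+1)}2\le\frac{x^2-x}2+\chi(x),\quad\text{with equality if }m=\lfloor x\rfloor .
\end{equation}

\emph{Step 1: $\Phi$ counts the capacities.} Given $d$ and $(m_i)$ as in Proposition~\ref{prop:formula}, write
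\[
L=db-\sum m_iw_i,\qquad \iota=\frac{d(d+3)}2-\sum\frac{m_i(m_i+1)}2,\qquad \tau=\frac{d+3/2}{b},\qquad u=\tau-\frac LV .
\]
Apply \eqref{eq:square} with $x=\tau w_i$ and sum over $i$. Since $d(d+3)/2-\tau db=-(\tau b-\frac32)^2/2$, we obtain
\begin{equation}\label{eq:index}
\iota\le\tau L-\frac{V\tau^2}2+\frac{P\tau}2+E(\tau)-\frac98=\Phi(L)-\frac{Vu^2}2+O(|u|+1).
\end{equation}
Thus $\iota\le\Phi(L)+C$ for a constant $C$. By Proposition~\ref{prop:formula} and continuity of $\Phi$,
\begin{equation}\label{eq:upper}
k\le\Phi(c_k(\Omega))+C\quad\text{for all }k.
\end{equation}
Now take $m_i=\lfloor\tau w_i\rfloor$. Equality holds in \eqref{eq:index}, and $L=\tau V+O(1)$, so $u$ is bounded. For all large $d$ this gives numbers $L_d=dV/b+O(1)$ and integers $k_d=\Phi(L_d)+O(1)$ with $c_{k_d}(\Omega)\le L_d$.

\emph{Step 2: $E-E^*$ is bounded.} Since $k_d$ has order $L_d^2$, the hypothesis gives $c_{k_d}(\Omega^*)\le L_d+O(1/L_d)$. The function $\Phi^*$ is eventually increasing, tends to infinity, and has slope $O(L)$. So \eqref{eq:upper} for $\Omega^*$ yields $\Phi(L_d)\le\Phi^*(L_d)+O(1)$. The reverse inequality holds along the sequence $L_d^*$. Comparing quadratic and then linear terms, we find $V=V^*$ and $P=P^*$. The even Lipschitz function $F=E-E^*$ is then bounded above along one sequence with bounded gaps and bounded below along another. Hence it is bounded.

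\emph{Step 3: Fourier coefficients.} For $\theta>0$, let $n(\theta)$ be the multiplicity of $\theta$ in $(w_i)$ minus its multiplicity in $(w_i^*)$. Then $\sum_\theta|n(\theta)|\theta<\infty$. For fixed $s$, the series
\[
F(\tau+s)-F(\tau)=\sum_\theta n(\theta)\bigl(\chi(\theta\tau+\theta s)-\chi(\theta\tau)\bigr)
\]
converges uniformly in $\tau$, so its sum is almost periodic. The $j$-th Fourier coefficient of $\chi$ is $-1/(4\pi^2j^2)$ for $j\neq0$. The coefficient of $e^{2\pi i\lambda\tau}$ in the sum, for $\lambda>0$, is therefore
\[
-\frac{e^{2\pi i\lambda s}-1}{4\pi^2}\,f(\lambda),\qquad f(\lambda)=\sum_{j\ge1}\frac{n(\lambda/j)}{j^2}.
\]
By Bessel's inequality, $\sum_\lambda|e^{2\pi i\lambda s}-1|^2f(\lambda)^2$ is bounded independently of $s$. Averaging finite partial sums over $s$ gives $\sum_\lambda f(\lambda)^2<\infty$.

With $\mu$ the M\"obius function, we have $n(\lambda)=\sum_j\mu(j)f(\lambda/j)/j^2$. The rearrangement behind this identity is justified by $\sum_j|n(\lambda/j)|/j<\infty$. Consequently $\|n\|_{\ell^2}\le\zeta(2)\|f\|_{\ell^2}<\infty$. Since $n$ takes integer values, its support is finite.
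\end{proof}

Next we record the linear relations among the weights. Let $S(I)$ be the set of Farey intervals that have $m(I)$ as an endpoint. It consists of two nested chains, which start at the two children of $I$.

\begin{lemma}\label{lem:relation}
For every Farey interval $I$ and every $x\ne m(I)$, we have $K_I(x)=\sum_{J\in S(I)}K_J(x)$.
\end{lemma}

\begin{proof}
Both sides vanish outside $I$. By symmetry, take $p/q\le x<m(I)$. Put $u=qx-p=K_I(x)$ and $v=(p+p')-(q+q')x>0$. The left chain consists of the intervals
\[
J_j=\Bigl[\frac{p+j(p+p')}{q+j(q+q')},\;m(I)\Bigr],\qquad j\ge0,
\]
and $K_{J_j}(x)=\max\{0,\min\{u-jv,v\}\}$. These numbers add up to $u$.
\end{proof}

In Example~\ref{ex:parabola}, the relation for $I=[0,1]$ integrates to $\frac14=2(\frac1{12}+\frac1{60}+\frac1{140}+\cdots)$.

The relations have infinitely many terms, so we will need control of small weights. Fix $(\alpha,\beta,\rho_0)\in\D$ with $\alpha,\beta$ rational, and fix $0<\varepsilon\le1$. Give $T=[0,1]^{\{0,1,2,\dots\}}$ the product Lebesgue measure, and for $t\in T$ set
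\begin{equation}\label{eq:cube}
\rho_t=\rho_0+\sum_{j\ge0}t_j\varphi_j,\qquad\varphi_j(x)=\varepsilon(x/2)^j .
\end{equation}
Write $\bar K_I$ for the restriction of $K_I$ to $[\alpha,\beta]$, and $w_t(I)=\int\bar K_I\rho_t$.

\begin{lemma}\label{lem:gap}
For almost every $t\in T$, the following holds for all large $n$. If $I,J$ have height at most $n$ and $\bar K_I\ne\bar K_J$, then $|w_t(I)-w_t(J)|\ge n^{-60}$.
\end{lemma}

\begin{proof}
The function $\bar K_I-\bar K_J$ is continuous, and it is affine with integer coefficients on each of at most seven intervals. It changes sign at most seven times, so $\int(\bar K_I-\bar K_J)x^j\,dx\ne0$ for some $j\le7$. The endpoints of these intervals are $\alpha$, $\beta$ and at most six fractions with denominator at most $n$. The integral is thus a rational number with denominator at most $Cn^{6\cdot9}$, where $C$ depends only on $\alpha$ and $\beta$.

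It follows that $w_t(I)-w_t(J)$ is affine in $t_j$, with slope at least a constant times $n^{-54}$ in absolute value. The probability that it lies within $n^{-60}$ of zero is $O(n^{-6})$. There are at most $n^4$ pairs $I,J$, and the Borel--Cantelli lemma finishes the proof.
\end{proof}

We now describe what a piece of a competitor looks like from the point of view of $\Omega=(\alpha,\beta,\rho)\in\D$. A \emph{matching} for $\Omega$ consists of a Farey interval $J_0$, a positive function $\sigma\in W^{122,\infty}(J_0)$, and an injective map $\ell$ from the Farey intervals $J\subseteq J_0$ to Farey intervals, such that
\[
\int K_J\,\sigma=w(\ell(J))\quad\text{for all }J\subseteq J_0 .
\]
The matching is \emph{inner} if $\ell(J_0)\subseteq[\alpha,\beta]$. It is \emph{regular} if $\ell$ sends the children and grandchildren of $J_0$ to those of $\ell(J_0)$, either preserving the left-to-right order in both generations or reversing it in both.

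\begin{proposition}\label{prop:labels}
For a generic $\Omega\in\D$, every inner matching is induced by an integer matrix: there is $g\in GL_2(\Z)$, mapping the cone over $J_0$ onto the cone over $\ell(J_0)$, with $\ell(J)=gJ$ for all $J\subseteq J_0$.
\end{proposition}

\begin{proof}
It suffices to show that generically every inner matching is regular. Indeed, we can then apply regularity to the restrictions of the matching to successive descendants of $J_0$. This shows that $\ell$ is an isomorphism of subtrees that preserves order everywhere or reverses it everywhere. Such a map is induced by the matrix taking the endpoint vectors of $J_0$ to those of $\ell(J_0)$ in the corresponding order.

\emph{Step 1: Countably many closed sets.} Fix $J_0$, an integer $M\geq1$, and an irregular assignment of labels to $J_0$, its children and its grandchildren. Let $I$ be the label of $J_0$. The set
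\[
\mathcal{K}=\{\sigma:\ \sigma\ge1/M,\ \|\sigma\|_{W^{122,\infty}(J_0)}\le M\}
\]
is compact in the uniform norm. Let $\mathcal{Z}\subset\D\times\mathcal{K}$ be the set of pairs $(\Omega,\sigma)$ for which some inner matching $(J_0,\sigma,\ell)$ extends the assignment.

This set is closed. Along a convergent sequence in $\mathcal{Z}$, the label of a fixed $J$ has weight bounded below, and hence bounded height by \eqref{eq:size}. On a diagonal subsequence each label is eventually constant, and the limiting labels form a matching. The projection $\mathcal{B}\subset\D$ of $\mathcal{Z}$ is therefore closed. There are countably many sets $\mathcal{B}$, so it remains to show that each has empty interior.

\emph{Step 2: A well-chosen matching.} Suppose $\mathcal{B}$ has an interior point $(\alpha,\beta,\rho_0)$. We may take $\alpha,\beta$ rational, and necessarily $I\subset(\alpha,\beta)$. For small $\varepsilon$, the whole family \eqref{eq:cube} lies in $\mathcal{B}$. Let $Z\subset T\times\mathcal{K}$ be the compact set of those $(t,\sigma)$ with $((\alpha,\beta,\rho_t),\sigma)\in\mathcal{Z}$. It projects onto $T$.

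A \emph{$j$-slice} of $Z$ is a subset obtained by fixing all $t_i$ with $i\ne j$. Let $Z_j$ be the set of points that are isolated in their $j$-slice. It is a Borel set, because for $0<r<r'$ the points having a neighbor in their slice at a distance in $[r,r']$ form a closed set. Its projection to $T$ is analytic, and hence measurable. Each slice has countably many isolated points, so this projection is null by Fubini's theorem.

We may therefore fix $(t,\sigma)\in Z$ that lies in no $Z_j$ and such that $t$ satisfies Lemma~\ref{lem:gap}. Let $\ell$ be a labeling for it that extends the assignment.

\emph{Step 3: The competitor moves no faster than $\rho$.} Fix $j$. There are points $(t^n,\sigma_n)\ne(t,\sigma)$ of $Z$ converging to $(t,\sigma)$, with $\rho_{t^n}=\rho_t+s_n\varphi_j$. Let $\ell_n$ be their labelings, and put
\[
\eta_n=\|\sigma_n-\sigma\|_\infty,\qquad\delta_n=\eta_n+|s_n|,\qquad Q_n=\lfloor\delta_n^{-1/121}\rfloor .
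\]
Below, $n$ is large and $C$ denotes constants independent of $n$. We claim that $\eta_n\le C|s_n|$.

Let $J\subseteq J_0$ have height at most $Q_n$. By \eqref{eq:size}, the labels $\ell(J)$ and $\ell_n(J)$ have height at most $CQ_n^{3/2}\le Q_n^2$. Moreover,
\[
|w_t(\ell(J))-w_t(\ell_n(J))|\le\Bigl|\int K_J(\sigma-\sigma_n)\Bigr|+|w_{t^n}(\ell_n(J))-w_t(\ell_n(J))|\le\delta_n<Q_n^{-120}.
\]
Lemma~\ref{lem:gap} gives $\bar K_{\ell_n(J)}=\bar K_{\ell(J)}$. Hence
\begin{equation}\label{eq:linear}
\int K_J(\sigma_n-\sigma)=s_n\int\bar K_{\ell(J)}\varphi_j\qquad\text{whenever }N(J)\le Q_n .
\end{equation}
Since $\varphi_j\le C\rho_t$, the right side is at most $C|s_n|\,w_t(\ell(J))\le C|s_n|\int K_J$ in absolute value. So every such $J$ contains a point at which $|\sigma_n-\sigma|\le C|s_n|$.

The fractions with denominator at most $Q_n/2$ cut $J_0$ into Farey intervals of height at most $Q_n$ and length at most $3/Q_n$. Given $x\in J_0$, we can thus find $122$ of these points within $C/Q_n$ of $x$ and at least $1/Q_n$ apart. Lagrange interpolation at them, with the bound on the $122$nd derivative, gives
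\[
\eta_n\le C|s_n|+CQ_n^{-122}=C|s_n|+o(\eta_n+|s_n|).
\]
This proves the claim. In particular, $s_n\ne0$.

\emph{Step 4: The relations pass to the labels.} For $J\subseteq J_0$, Lemma~\ref{lem:relation} gives
\[
\int K_J\,\frac{\sigma_n-\sigma}{s_n}=\sum_{J'\in S(J)}\int K_{J'}\,\frac{\sigma_n-\sigma}{s_n}.
\]
By Step 3, the terms on the right are dominated by the summable family $C\int K_{J'}$. By \eqref{eq:linear}, each term is eventually constant. Letting $n\to\infty$,
\[
\int\bar K_{\ell(J)}\varphi_j=\sum_{J'\in S(J)}\int\bar K_{\ell(J')}\varphi_j .
\]
This holds for every $j$, with the same $\ell$. The $\varphi_j$ span the polynomials, so
\begin{equation}\label{eq:formal}
\bar K_{\ell(J)}=\sum_{J'\in S(J)}\bar K_{\ell(J')}\quad\text{almost everywhere on }[\alpha,\beta].
\end{equation}

\emph{Step 5: The matching is regular.} Every term of \eqref{eq:formal} is nonnegative and nonzero. Therefore, if $\ell(J)\subset(\alpha,\beta)$, then $\ell(J')\subseteq\ell(J)$ for all $J'\in S(J)$, and in particular for the two children $J_1,J_2$ of $J$. By induction from $J_0$, all labels lie in $I$ and $\ell$ preserves inclusion.

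Each member of $S(J)$ lies in $J_1$ or $J_2$, so \eqref{eq:formal} gives $\ell(J)=\ell(J_1)\cup\ell(J_2)$. By injectivity, $\ell(J_1)$ and $\ell(J_2)$ are proper Farey subintervals of $\ell(J)$, so each lies in a child of $\ell(J)$. They must then be the two children.

Finally, let $J_1$ be either child of $J_0$, and let $G$ be the child of $J_1$ that does not contain $m(J_0)$. Every member of $S(J_0)$ other than $J_1$ lies in the sibling of $J_1$ or in the sibling of $G$. On $\ell(G)$, equation \eqref{eq:formal} for $J_0$ therefore reads $K_I=K_{\ell(J_1)}$. This equality fails at $m(I)$, so $\ell(G)$ does not contain $m(I)$. Thus the outer grandchildren of $J_0$ go to the outer grandchildren of $I$. The matching is regular, contrary to the choice of the assignment.
\end{proof}

The last lemma uses the equiaffine geometry of plane curves. A smooth arc with nonzero curvature has a parametrization $y(s)$ with $|\det(\dot y,\ddot y)|=1$, unique up to $s\mapsto\pm s+c$. Its \emph{affine curvature} $\kappa$ is defined by $\dddot y=-\kappa\dot y$. Both notions are invariant under affine maps of determinant $\pm1$, and by this differential equation $\kappa(s)$ determines $y(s)$ up to such a map. Write
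\[
\Theta(s)=(\kappa,\dot\kappa,\ddot\kappa,\dddot\kappa)(s),\qquad R=\operatorname{diag}(1,-1,1,-1).
\]
Reversing the parameter replaces $\Theta$ by $R\Theta$.

\begin{lemma}\label{lem:jets}
For a generic $\Omega\in\D$, the map $\Theta$ is an embedding of $\Gamma$ in $\R^4$, the sets $\Theta(\Gamma)$ and $R\Theta(\Gamma)$ are disjoint, and $A/B$ is irrational.
\end{lemma}

\begin{proof}
From the velocity $\rho(x)(1-x,-x)$ one computes $ds=\rho^{2/3}dx$ and $\kappa=\rho^{-1}(\rho^{-1/3})''$. The $i$-th derivative of $\kappa$ is thus affine in $\rho^{(i+2)}$ with a nonzero coefficient, so $\Theta$ is a submersion as a function of the $5$-jet of $\rho$.

At two distinct points, each of the conditions $\Theta(s)=\Theta(s')$ and $\Theta(s)=R\Theta(s')$ has codimension four. At one point, the condition $\Theta(s)=R\Theta(s)$ says that $\dot\kappa=\dddot\kappa=0$, and has codimension two. By the multijet transversality theorem \citep[Theorem II.4.13]{GG}, a dense set of regions avoids all three conditions. Avoidance on a compact set of points or pairs is an open property, so this set is generic. Avoiding the third condition also makes $\Theta$ an immersion.

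Lastly, $A=\int(1-x)\rho$ and $B=\int x\rho$. For each rational $r$, the set $\{A=rB\}$ is therefore closed with empty interior.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Omega$ satisfy Proposition~\ref{prop:labels} and Lemma~\ref{lem:jets}, and let $\Omega^*$ be a smooth convex region with $c_k(\Omega^*)-c_k(\Omega)=O(k^{-1/2})$. By Lemma~\ref{lem:weights}, there is an injective map $\ell$ with $w^*(J)=w(\ell(J))$, defined on all but finitely many of the Farey intervals with $w^*(J)>0$. Call an affine map of the plane \emph{unimodular} if its linear part lies in $GL_2(\Z)$.

\emph{Step 1: $\Gamma^*$ is not a segment.} If it were, $\nu^*$ would be a point mass. The distinct positive values of $w^*$ would then be proportional to the remainders $r_1>r_2>\cdots$ of Euclid's algorithm. These satisfy $r_i\ge r_{i+1}+r_{i+2}$, so no three of them lie within a factor of two.

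On the other hand, take the chain $(J_j)$ from Lemma~\ref{lem:relation} at a rational point of $(\alpha,\beta)$. Its weights $w(J_j)$ are asymptotic to a positive multiple of $j^{-2}$. They contain arbitrarily small triples of distinct values within a factor of two, which contradicts Lemma~\ref{lem:weights}.

\emph{Step 2: Small arcs of $\Gamma^*$ are copied from $\Gamma$.} By Step 1, the set of points of $\Gamma^*$ with nonzero curvature is nonempty. Let $\gamma$ be one of its components, and let $U$ be the interior of the interval of its normal directions. On $U$ the measure $\nu^*$ has a smooth positive density $\sigma$. Every sufficiently short Farey interval $J_0\subset U$ gives a matching $(J_0,\sigma,\ell)$.

The Farey intervals in $J_0$ correspond to those in $[0,1]$, with heights multiplied by at most $N(J_0)$. There are $\phi(N)$ Farey intervals of height $N\geq2$, where $\phi$ is Euler's function. So \eqref{eq:size} gives, for some $c>0$,
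\[
\sum_{J\subseteq J_0}w^*(J)^{2/3}\ge c\sum_{N\ge2}\phi(N)N^{-2}=\infty .
\]
A label that is not contained in $[\alpha,\beta]$ has $\alpha$ or $\beta$ in its interior. Such labels lie in two chains with increasing heights, and contribute at most $C\sum_NN^{-4/3}<\infty$ to this sum. Hence some $J\subseteq J_0$ has $\ell(J)\subseteq[\alpha,\beta]$.

By Proposition~\ref{prop:labels}, $\ell$ is induced below $J$ by a matrix $g\in GL_2(\Z)$. By \eqref{eq:weight}, the function $u=h^*-h\circ g$ satisfies $u(a+a')=u(a)+u(a')$ for the endpoint vectors of every Farey interval in $J$. By induction and continuity, $u$ is linear on the cone over $J$. The gradient of a support function is the boundary point with the given normal. The arc of $\gamma$ with normals in $J$ is therefore a unimodular image of an arc of $\Gamma$. As $J_0$ was arbitrary, such arcs are dense in $\gamma$.

\emph{Step 3: One map serves for all of $\Gamma^*$.} On each of these arcs, $\Theta^*(s)$ equals $\Theta(s+c)$ or $R\Theta(c-s)$ for some $c$. By continuity, the connected set $\Theta^*(\gamma)$ lies in the union of the disjoint compact sets $\Theta(\Gamma)$ and $R\Theta(\Gamma)$. After reversing the parameter of $\gamma$ if necessary, it lies in $\Theta(\Gamma)$.

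Then $\Theta^{-1}\circ\Theta^*$ is smooth and has derivative $1$ on a dense set, so it is a translation $s\mapsto s+c$. Hence $y^*(s)=\Lambda y(s+c)$ on all of $\gamma$ for a single affine map $\Lambda$. On a small curved arc $\Lambda$ agrees with a unimodular map from Step 2, so $\Lambda$ is unimodular.

In particular, the curvature of $\gamma$ is bounded away from zero, so $\gamma$ is closed as well as open in $\Gamma^*$. Thus $\Gamma^*=\gamma=\Lambda(\Gamma_0)$ for a closed subarc $\Gamma_0\subseteq\Gamma$.

\emph{Step 4: $\Gamma_0=\Gamma$.} Let $g$ be the transpose of the linear part of $\Lambda$. It maps the normals of $\Gamma^*$ onto the interval $U_0\subseteq[\alpha,\beta]$ of normals of $\Gamma_0$. For all but finitely many $J$ with $w^*(J)>0$, the image $gJ$ is a short interval meeting $U_0$, and hence is a Farey interval. By \eqref{eq:weight},
\[
w^*(J)=\int_{U_0}K_{gJ}\,\rho\le w(gJ).
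\]
If $U_0\ne[\alpha,\beta]$, then infinitely many Farey intervals of positive weight are disjoint from $U_0$, and none of them is such an image. The number of weights of $\Omega$ exceeding $r$, minus the corresponding number for $\Omega^*$, then tends to infinity as $r\downarrow0$. This contradicts Lemma~\ref{lem:weights}.

\emph{Step 5: $\Lambda$ is trivial.} The area of $\Omega$ is $AB/2$ plus the area between $\Gamma$ and its chord, and $\Lambda$ preserves the second term. So $V=V^*$ gives $AB=A^*B^*$. By \eqref{eq:perimeter}, $P=P^*$ gives $A+B=A^*+B^*$. After reflecting $\Omega^*$ if necessary, $(A^*,B^*)=(A,B)$.

Now $\Lambda$ permutes the two endpoints of $\Gamma$, so its linear part has $(A,-B)$ as an eigenvector with eigenvalue $\pm1$. Since $A/B$ is irrational, an integer matrix with this property is $\pm\mathrm{Id}$. The sign $-$ would put $\Gamma^*$ on the wrong side of the chord. Hence $\Lambda$ is the identity, and $\Omega^*=\Omega$.
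\end{proof}

\section{(Non-)Identification of concave domains}

We now consider the other class of toric domains whose capacities are given by weights. A \emph{concave region} is the part of the quadrant under the graph $\Gamma$ of a continuous, convex, decreasing function joining $(0,B)$ to $(A,0)$. Smoothness is defined as before. We put $h(a)=\min_{y\in\Gamma}a\cdot y$, $\nu=-H''$ and
\[
w(I)=h(a+a')-h(a)-h(a')=\int K_I\,d\nu .
\]
The weight sequence $(w_i)$ now consists of all positive $w(I)$, including $w([0,1])$, and we set $V=\sum w_i^2=2\operatorname{area}(\Omega)$ and $P=\sum w_i$. Equation \eqref{eq:perimeter} remains valid. By \citet{CCFHR},
\begin{equation}\label{eq:concave}
c_k(\Omega)=\sup\Bigl\{\sum_im_iw_i\;:\;m_i\in\Z_{\ge0},\ \sum_i\frac{m_i(m_i+1)}2\le k\Bigr\}.
\end{equation}

Rotating the outer boundary of a member of $\D$ by a half-turn about the midpoint of its chord gives a concave region with the same measure $\nu$. Let $\D^-$ be the space of these regions, with the topology of $\D$.

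\begin{theorem}\label{thm:concave}
For a generic $\Omega\in\D^-$, every smooth concave region with the same ECH capacities equals $\Omega$ or its reflection in the diagonal.
\end{theorem}

\begin{proof}
By \eqref{eq:concave} and \eqref{eq:square}, for $\tau\ge0$,
\[
\sup_k\bigl(\tau c_k(\Omega)-k\bigr)=\frac{V\tau^2-P\tau}2+E(\tau).
\]
Since $E(\tau)=o(\tau)$, equal capacities give $V=V^*$, $P=P^*$ and $E=E^*$. Step 3 of Lemma~\ref{lem:weights} then yields the conclusion of that lemma. Proposition~\ref{prop:labels} and Lemma~\ref{lem:jets} concern only the triple $(\alpha,\beta,\rho)$. The proof of Theorem~\ref{thm:main} therefore applies, with one change: in Step 5, the area between $\Gamma$ and its chord is subtracted from $AB/2$.
\end{proof}

Smoothness of the competitor was what kept the labels in place in Proposition~\ref{prop:labels}. The familiar device of stacking triangles along one axis shows that some such assumption is necessary.

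\begin{theorem}\label{thm:rough}
For every $\Omega\in\D^-$ there is a concave region with the same ECH capacities whose outer boundary is the closure of a countable union of segments.
\end{theorem}

\begin{proof}
Order the weights of $\Omega$ as $w_1\ge w_2\ge\cdots$, and let
\[
\nu^*=\sum_{i\ge1}(i+1)(w_i-w_{i+1})\,\delta_{1/(i+1)} .
\]
This measure has finite mass $w_1+\sum w_i$, so it defines a concave region with one edge for each atom. The point $1/(i+1)$ is interior only to the Farey intervals $[0,1/j]$ with $j\le i$, and their tent functions take the value $1/(i+1)$ there. Hence $w^*([0,1/j])=\sum_{i\ge j}(w_i-w_{i+1})=w_j$, and all other weights vanish. The capacities agree by \eqref{eq:concave}.
\end{proof}

\section{Conclusion}

Within the smooth convex toric domains, recognition by ECH capacities fails in general and holds generically. To our knowledge, earlier positive results for this class recover individual invariants rather than the domain. \citet{CGHR} recover the volume. \citet{H22} recovers $A+B$ for strictly convex and strictly concave toric domains, and \citet{W} and \citet{CGMM} study the perimeter term for more general convex ones. The equalities $V=V^*$ and $P=P^*$ in Lemma~\ref{lem:weights} belong to this line of work. What the lemma adds is that the remainder determines all but finitely many weights.

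Examples with equal capacities have a longer history. Besides the ellipsoid and polydisk of \citet{FM}, \citet{HZ} give another domain with the ECH capacities of $E(1,3)$. \citet{KL} perturb smooth toric domains by bumps that the Gutt--Hutchings capacities do not see. The bump in Theorem~\ref{thm:non} does change the weights, and only its location is lost. In this respect the construction resembles the rearrangement of boundary pieces that \citet{BK} use for convex billiards.

Several ingredients of the positive result are classical. Sums of weights over the Farey tree such as \eqref{eq:perimeter} appear in \citet{KS}, and Lemma~\ref{lem:relation} is a form of the proximity relations for toric blowups. That an unlabeled spectrum can generically be labeled, because numerical coincidences that persist must be identities, is the idea behind the theorem of \citet{Wo} on hyperbolic surfaces. \citet{GS} use rational independence to the same end for metric graphs. Recovering labels scale by scale from a lower bound on spectral gaps is an idea found in \citet{DK}, for expanding circle maps. In our setting the gap bound serves to differentiate a relation with infinitely many terms, and this is what handles competitors far from the given domain.

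Our results compare a toric domain only with toric domains of the same type. We have not shown that the capacities of a generic toric domain distinguish it from all smooth star-shaped domains, for which no analogue of Proposition~\ref{prop:formula} is available. We also do not know whether every real-analytic member of $\D$ is identified.

\end{document}
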